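\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hyp}[3]{\left(\left.\begin{matrix}#1\\#2\end{matrix}\,\right|#3\right)}

\begin{document}

\title[Two-component log-gases and the Askey--Wilson scheme]
{Skew orthogonal polynomials for two-component log-gases throughout the Askey--Wilson scheme}
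\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Li found the skew orthogonal polynomials of the log-gas with charges $+1$ and $+2$ for four classical weights on the line and constant fugacity. We factorise the skew inner product, and so obtain these polynomials, the partition function and the Christoffel--Darboux kernel for the families of the Askey and $q$-Askey schemes, with a fugacity that may depend linearly on position. The corresponding gases are constructed on lattices and for the Askey--Wilson weight. The coefficients are hypergeometric on the line, and are Askey--Wilson polynomials for the little $q$-Jacobi weight and for a two-parameter family of $q$-Racah gases. For the Askey--Wilson weight at constant fugacity they lie outside the scheme. On the line we also prove a converse: among weights with exponential tails, only the classical ones admit the expansion of Forrester and Li. For arbitrary weights the partition functions still have purely imaginary, interlacing zeros.
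\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two-component log-gases}
Let $L$ particles of charge $+1$ sit at real points $t_i$, and $M$ particles of charge $+2$ at real points $y_l$. Given one-body measures $\mu_1,\mu_2$, put
\begin{equation}\label{ZLM}
Z_{L,M}=\frac1{L!M!}\int\prod_{i<j}|t_j-t_i|\prod_{i,l}(t_i-y_l)^2\prod_{l<m}(y_m-y_l)^4\prod_i d\mu_1(t_i)\prod_l d\mu_2(y_l).
\end{equation}
The grand partition function at total charge $n$ and fugacity $X$ is
$Z_n(X)=\sum_{L+2M=n}X^LZ_{L,M}$.
As $X$ runs from $0$ to $\infty$ the gas passes from a $\beta=4$ to a $\beta=1$ random matrix ensemble. Its version on the circle was solved by Forrester \cite{F84}, and the Gaussian case by Rider, Sinclair and Xu \cite{RSX}.

Suppose $d\mu_1=u\,dx$, $d\mu_2=v\,dx$ and $n=2N$. The gas is then governed by the skew inner product $X^2\la\cdot,\cdot\ra_1+\la\cdot,\cdot\ra_4$, where
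\begin{equation}\label{lineforms}
\la\phi,\psi\ra_1=\frac12\iint\sgn(y-x)\phi(x)\psi(y)u(x)u(y)\,dx\,dy,\qquad
\la\phi,\psi\ra_4=\frac12\int(\phi\psi'-\phi'\psi)v\,dx .
\end{equation}

\subsection{Classical skew orthogonal polynomials}
Monic polynomials $Q_j$ of degree $j$ are called skew orthogonal if $Q_{2m}$ and $Q_{2m+1}$ pair to zero with every polynomial of degree less than $2m$. Let $w$ be the Gaussian, Laguerre, Jacobi or generalised Cauchy weight, and let $f$ be $1$, $x$, $1-x^2$ or $1+x^2$ respectively. Take
\begin{equation}\label{classical}
u=\sqrt{w/f},\qquad v=wf .
\end{equation}
By \cite{AFNM}, the skew orthogonal polynomials $R_j$ of $\la\cdot,\cdot\ra_1$ are combinations of at most two of the orthogonal polynomials of $w$. Forrester and Li \cite{FL} proved that those of the two-component gas are
\begin{equation}\label{FLexp}
Q_{2m}=\frac1{\alpha_m}\sum_{k=0}^m\alpha_kR_{2k},\qquad
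Q_{2m+1}=\frac1{\xi_m}\sum_{k=0}^m\xi_kR_{2k+1}.
\end{equation}
Here $\alpha_k$, $\xi_k$ and $Z_{2k}$ are proportional to a Laguerre, continuous dual Hahn or Wilson polynomial in $X^2$. They asked for an evaluation of the Christoffel--Darboux kernel, and for a theory on discrete and $q$-lattices reaching further into the Askey--Wilson scheme \cite[\S4, questions (1) and (2)]{FL}.

The one-component lattice ensembles have been treated on linear lattices in \cite{BS,FL4} and on exponential lattices in \cite{FL4,FLSY}. We know of no earlier treatment of their mixture.

\subsection{Main results}
Theorem \ref{main} gives the skew orthogonal polynomials and the partition function for any family of the Askey or $q$-Askey scheme. It allows the fugacity to be a function $X+Yx$ of position, or more generally a symmetric tridiagonal operator. Theorem \ref{kernel} evaluates the kernel in terms of rank one perturbations of the $\beta=2$ kernel. Both come from one identity, \eqref{fact}, which writes the mixed skew inner product as a pure $\beta=1$ product.

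Section \ref{sec3} realises these results as gases on the line, on lattices, and for the Askey--Wilson weight. This answers the two questions above. The dependence on position already gives something new on the line. It covers the Laguerre gas with both species in the same potential, which \eqref{classical} excludes, and yields a product formula for each $Z_{L,M}$ (Corollary \ref{selberg}).

One would like the coefficients to belong to the scheme in every case. At constant fugacity this is true for the little $q$-Jacobi weight (Proposition \ref{lqj}), but false for the Askey--Wilson weight (Proposition \ref{no}). For the $q$-Racah weight it becomes true along a two-parameter family of fugacity operators (Proposition \ref{qracah}).

One would also like to drop the assumption that the weights are classical. Section \ref{sec4} does so on the line. Theorem \ref{converse} shows that, for weights with exponential tails, \eqref{FLexp} at a single $X>0$ forces \eqref{classical}. Theorem \ref{leeyang} shows that for arbitrary weights the polynomials $Z_n(iX)$ still have real and interlacing zeros, as orthogonal polynomials do.

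\section{Skew orthogonal polynomials for a general mixed charge model}

\subsection{The model}
Regard a charge $+2$ as a bound pair $y=(y^-,y^+)$ of unit charges, and let $\mu_2$ be a measure on such pairs. Let $\varepsilon(t,t')$ be an antisymmetric function. For even $L$, replace the integrand of \eqref{ZLM} by
\begin{equation}\label{boltz}
\Pf[\varepsilon(t_i,t_j)]_{i,j=1}^L\prod_{i<j}(t_j-t_i)\prod_{i,l}(t_i-y_l^-)(t_i-y_l^+)
\prod_{l<m}\ \prod_{\epsilon,\epsilon'=\pm}(y_m^{\epsilon}-y_l^{\epsilon'}),
\end{equation}
and put
\begin{equation}\label{forms}
\begin{aligned}
\la\phi,\psi\ra_1&=\frac12\iint\varepsilon(t,t')\phi(t)\psi(t')\,d\mu_1(t)\,d\mu_1(t'),\\
\la\phi,\psi\ra_4&=\frac12\int\frac{\phi(y^-)\psi(y^+)-\phi(y^+)\psi(y^-)}{y^+-y^-}\,d\mu_2(y).
\end{aligned}
\end{equation}
The choice $\varepsilon(t,t')=\sgn(t'-t)$, with the limit $y^+\to y^-$, gives back \eqref{ZLM} and \eqref{lineforms}. A fugacity $S(x)$ means that each charge $+1$ receives a factor $S(t_i)$. The next statement is standard; compare \cite{dB,RSX,FL}.

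\begin{proposition}\label{pf}
If the integrals converge absolutely, the grand partition function at total charge $2N$ is
\[
Z_{2N}=2^N\Pf\big[\la Sx^i,Sx^j\ra_1+\la x^i,x^j\ra_4\big]_{i,j=0}^{2N-1}.
\]
\end{proposition}

\begin{proof}
Absorb $S$ in $\mu_1$. Put $\mathbf e(t)=\sum_{j<2N}t^j\mathbf e_j$ and
\[
\omega_1=\frac12\iint\varepsilon(t,t')\,\mathbf e(t)\wedge\mathbf e(t')\,d\mu_1d\mu_1,\qquad
\omega_2=\int\frac{\mathbf e(y^-)\wedge\mathbf e(y^+)}{y^+-y^-}\,d\mu_2 .
\]
The right side of the claim is the coefficient of $\mathbf e_0\wedge\dots\wedge\mathbf e_{2N-1}$ in
\[
\frac{(\omega_1+\omega_2)^N}{N!}=\sum_{L+2M=2N}\frac{\omega_1^{L/2}}{(L/2)!}\wedge\frac{\omega_2^M}{M!}.
\]
Antisymmetrising in the $t_i$ gives
$\omega_1^{L/2}/(L/2)!=\frac1{L!}\int\Pf[\varepsilon(t_i,t_j)]\,\mathbf e(t_1)\wedge\dots\wedge\mathbf e(t_L)\,d\mu_1^L$.
The Vandermonde determinant now produces \eqref{boltz}.
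\end{proof}

\subsection{Construction of the skew orthogonal polynomials}
Write $\cP_n$ for the polynomials of degree less than $n$. Fix $N$ and a monic family $p_j$ from the Askey or $q$-Askey scheme \cite{KLS}. Let $(\cdot,\cdot)$ be its bilinear inner product, and assume that $h_j=(p_j,p_j)$ is finite and positive for $j\le2N$. Then
\[
xp_j=p_{j+1}+b_jp_j+c_jp_{j-1},\qquad c_j=h_j/h_{j-1},\qquad \cD p_j=-\lambda_jp_j,
\]
where $\cD$ is the second order differential or difference operator of the family. Put $\kappa_j=\frac12(\lambda_j-\lambda_{j-1})\ne0$. Following Koornwinder \cite{K}, let $\cA=\frac12(\cD x-x\cD)$. This operator is antisymmetric, and
\begin{equation}\label{A}
\cA p_j=-\kappa_{j+1}p_{j+1}+\kappa_jc_jp_{j-1}.
\end{equation}

We say that two skew forms are \emph{adapted} to the family if
\begin{equation}\label{adapted}
\la\phi,\psi\ra_4=(\phi,\cA\psi),\qquad \la\cA\phi,\chi\ra_1=(\phi,\chi)
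\qquad(\phi,\psi\in\cP_{2N},\ \chi\in\cP_{2N+1}).
\end{equation}
These are the relations found in \cite{AFNM} for weights on the line. Every family has exactly one adapted pair. Indeed $\cP_{2N+1}=\cA\cP_{2N}\oplus\mathbb C$, and the only possible choice,
\[
\la\cA\phi+r,\cA\psi+r'\ra_1=(\phi,\cA\psi)+r'(\phi,1)-r(\psi,1)\qquad(r,r'\in\mathbb C),
\]
is skew symmetric and satisfies \eqref{adapted}.

A \emph{fugacity operator} is any operator of the form
\begin{equation}\label{S}
\cS p_j=\sigma_{j+1}p_{j+1}+\tau_jp_j+\sigma_jc_jp_{j-1}.
\end{equation}
It is symmetric for $(\cdot,\cdot)$. Multiplication by $X+Yx$ is the case $\sigma_j=Y$, $\tau_j=X+Yb_j$. For the adapted pair, put
\[
\la\phi,\psi\ra_\cS=\la\cS\phi,\cS\psi\ra_1+\la\phi,\psi\ra_4 .
\]
Define numbers $\Delta_j$ and polynomials $\Psi^\pm_j$ by $\Delta_{-1}=0$, $\Delta_0=1$ and
\begin{align}
\Delta_{j+1}&=\tau_j\Delta_j+(\kappa_j^2-\sigma_j^2)c_j\Delta_{j-1},\label{Delta}\\
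\Psi_j^\pm&=\sum_{k=0}^j(-1)^{j-k}\Delta_k\Big(\prod_{i=k+1}^j(\sigma_i\pm\kappa_i)c_i\Big)p_k .\label{Psi}
\end{align}

\begin{theorem}\label{main}
For every family and every fugacity operator,
\begin{equation}\label{Z}
\Pf\big[\la x^i,x^j\ra_\cS\big]_{i,j=0}^{2N-1}=\Delta_{2N}\prod_{m=0}^{N-1}\frac{h_{2m}}{\kappa_{2m+1}} .
\end{equation}
Suppose $\Delta_2\Delta_4\cdots\Delta_{2N}\neq0$. Then, for even $n<2N$, the polynomials
\begin{equation}\label{Q}
Q_n=\frac{(\kappa_{n+1}+\sigma_{n+1})\Psi_n^++(\kappa_{n+1}-\sigma_{n+1})\Psi_n^-}{2\kappa_{n+1}\Delta_n},\qquad
Q_{n+1}=p_{n+1}+\frac{\tau_{n+1}(\Psi_n^+-\Psi_n^-)}{2\kappa_{n+1}\Delta_n}
\end{equation}
are monic and skew orthogonal for $\la\cdot,\cdot\ra_\cS$, and
\[
\la Q_n,Q_{n+1}\ra_\cS=\frac{h_n\Delta_{n+2}}{\kappa_{n+1}\Delta_n}.
\]
\end{theorem}

\begin{proof}
Let $\phi,\psi\in\cP_{2N}$. By \eqref{adapted} and the symmetry of $\cS$,
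\[
\la\cA\phi,\cA\psi\ra_1=\la\phi,\psi\ra_4,\qquad
\la\cA\phi,\cS\psi\ra_1+\la\cS\phi,\cA\psi\ra_1=(\phi,\cS\psi)-(\psi,\cS\phi)=0 .
\]
Hence, for either choice of sign,
\begin{equation}\label{fact}
\la\phi,\psi\ra_\cS=\la\cB_\pm\phi,\cB_\pm\psi\ra_1,\qquad \cB_\pm:=\cS\pm\cA .
\end{equation}

Let $n\le2N$ be even. Write $A,B_\pm$ for the operators on $\cP_n$ obtained by applying $\cA,\cB_\pm$ and deleting the component along $p_n$. They are tridiagonal in the basis $p_j$. Expanding the determinants gives $\det B_\pm=\Delta_n$ and $\det A=\prod_{m<n/2}\kappa_{2m+1}^2c_{2m+1}\neq0$. Therefore $\cP_{n+1}=\cA\cP_n\oplus\mathbb Cp_n$. Since $\la\cA\phi,p_n\ra_1=(\phi,p_n)=0$ for $\phi\in\cP_n$, we obtain
\begin{equation}\label{null}
\la p_n,\cP_{n+1}\ra_1=0\qquad(n\text{ even}).
\end{equation}
For even $n<2N$, the monic polynomial $R_{n+1}=-\cA p_n/\kappa_{n+1}$ satisfies $\la\chi,R_{n+1}\ra_1=(\chi,p_n)/\kappa_{n+1}$. So $R_n=p_n$ and $R_{n+1}$ are skew orthogonal for $\la\cdot,\cdot\ra_1$, with norm $h_n/\kappa_{n+1}$.

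By \eqref{fact} and \eqref{null}, we have $\la\phi,\psi\ra_\cS=\la B_\pm\phi,B_\pm\psi\ra_1$ on $\cP_n$. The Pfaffian of $\la\cdot,\cdot\ra_\cS$ on $\cP_n$ is thus $\det B_\pm$ times that of $\la\cdot,\cdot\ra_1$. This proves \eqref{Z}, for $N$ and for all smaller values.

Next, $\Psi_j^\pm=\Delta_jp_j-(\sigma_j\pm\kappa_j)c_j\Psi_{j-1}^\pm$. Induction on $j$, using \eqref{A}, \eqref{S} and \eqref{Delta}, gives
\begin{equation}\label{BPsi}
\cB_\pm\Psi_j^\pm=\Delta_{j+1}p_j+(\sigma_{j+1}\mp\kappa_{j+1})\Delta_jp_{j+1}\qquad(j<2N).
\end{equation}
Let $n<2N$ be even and $\psi\in\cP_n$. Since $\la\cA\psi,p_{n+1}\ra_1=(\psi,p_{n+1})=0$, the number $\Lambda=\la p_{n+1},\cB_\pm\psi\ra_1$ does not depend on the sign. By \eqref{null}, $\cB_\pm\psi$ pairs to zero with $p_n$ and $p_{n+2}$. So \eqref{fact} and \eqref{BPsi} give
\[
\la\Psi_n^\pm,\psi\ra_\cS=(\sigma_{n+1}\mp\kappa_{n+1})\Delta_n\Lambda,\qquad
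\la p_{n+1},\psi\ra_\cS=\tau_{n+1}\Lambda .
\]
It follows that $\la Q_n,\psi\ra_\cS=\la Q_{n+1},\psi\ra_\cS=0$. Both polynomials are monic, because $\Psi_n^\pm$ has leading coefficient $\Delta_n$. Their pairing is the ratio of two consecutive Pfaffians \eqref{Z}.
\end{proof}

For constant fugacity $\cS=X$, the first formula in \eqref{Q} is the first in \eqref{FLexp}, with $\alpha_k=\Delta_{2k}/\prod_{i=1}^{2k}\kappa_ic_i$. Moreover $P_j(X)=i^{-j}\Delta_j(iX)$ satisfies
\begin{equation}\label{Prec}
P_{j+1}=XP_j-\kappa_j^2c_jP_{j-1}.
\end{equation}
By Favard's theorem, the coefficients are therefore orthogonal polynomials for every family. To identify them we use the following lemma.

\begin{lemma}\label{ell}
Let $\ell$ be a linear functional with $\ell(1)=1$ that vanishes on the image of $\cB_-$. Then
$\Delta_n=(-1)^n\ell(p_n)\prod_{j=1}^n(\sigma_j+\kappa_j)$.
Here $\sigma_j+\kappa_j$ is the coefficient of $x^j$ in $\cB_-x^{j-1}$.
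\end{lemma}

\begin{proof}
Multiply $\ell(\cB_-p_j)=0$ by $(-1)^{j+1}\prod_{i=1}^j(\sigma_i+\kappa_i)$. The result says that the right side of the claim satisfies \eqref{Delta}.
\end{proof}

\subsection{The Christoffel--Darboux kernel}
Put $n=2N$. The correlation functions are built from the kernel (see \cite{RSX})
\[
\varkappa(x,y)=\sum_{m=0}^{N-1}\frac{Q_{2m}(x)Q_{2m+1}(y)-Q_{2m+1}(x)Q_{2m}(y)}{\la Q_{2m},Q_{2m+1}\ra_\cS}.
\]
The $\beta=2$ kernel and its two relevant rank one perturbations are
\[
K(x,y)=\frac{p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)}{h_{n-1}(x-y)},\qquad
K^\pm(x,y)=K(x,y)+\frac{\sigma_n\mp\kappa_n}{h_{n-1}\Delta_n}\,p_n(x)\Psi_{n-1}^\mp(y).
\]

\begin{theorem}\label{kernel}
Suppose $\Delta_2\Delta_4\cdots\Delta_{2N}\ne0$. Then $\varkappa=\frac12(G_--G_+)$, where $G_\pm(\cdot,y)$ is the unique solution in $\cP_n$ of
\[
(\cS\pm\cA)G_\pm(\cdot,y)=K^\pm(\cdot,y).
\]
\end{theorem}

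\begin{proof}
On $\cP_n$ we have $\la A\phi,\psi\ra_1=(\phi,\psi)$, by \eqref{adapted} and \eqref{null}. The transpose of $B_+$ is $B_-$. Hence $\la\phi,\psi\ra_\cS=(B_-A^{-1}B_+\phi,\psi)$. For $\psi\in\cP_n$, both $\la\varkappa(\cdot,y),\psi\ra_\cS$ and $(K(\cdot,y),\psi)$ equal $\psi(y)$. Since $2A=B_+-B_-$, it follows that
\[
\varkappa(\cdot,y)=B_+^{-1}AB_-^{-1}K(\cdot,y)=\tfrac12(B_-^{-1}-B_+^{-1})K(\cdot,y).
\]
Put $G_\pm=B_\pm^{-1}K$. By \eqref{BPsi}, $B_\mp^{-1}p_{n-1}=\Psi_{n-1}^\mp/\Delta_n$. So the coefficient of $p_{n-1}$ in $G_\pm(\cdot,y)$ is
\[
\frac{(K(\cdot,y),B_\mp^{-1}p_{n-1})}{h_{n-1}}=\frac{\Psi_{n-1}^\mp(y)}{h_{n-1}\Delta_n}.
\]
The difference $\cB_\pm G_\pm-B_\pm G_\pm$ is this coefficient times $(\sigma_n\mp\kappa_n)p_n$, which gives the stated equation. Uniqueness holds because $B_\pm$ is invertible.
\end{proof}

\section{The classical cases}\label{sec3}

We now find gases whose forms \eqref{forms} are adapted. By Proposition \ref{pf} and Theorem \ref{main}, each of them has
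\begin{equation}\label{Zgas}
Z_{2N}=2^N\Delta_{2N}\prod_{m=0}^{N-1}\frac{h_{2m}}{\kappa_{2m+1}}.
\end{equation}
When all one-body weights are nonnegative and the charge $+2$ weights are positive, the partition functions are positive. The hypothesis $\Delta_{2m}\ne0$ is then automatic. Series for the $p_j$ are quoted from \cite{KLS}. Hypergeometric formulas are understood by continuity where a denominator vanishes.

\subsection{Weights on the line}
Let $w$ be one of
\[
e^{-x^2},\qquad x^ae^{-x},\qquad(1-x)^a(1+x)^b,\qquad(1-ix)^a(1+ix)^{\bar a}
\]
on its usual interval $I$. Assume $a,b>-1$ in the second and third cases, and $\Re a<-2N-1$ in the last. Take $u,v$ from \eqref{classical} and put $\rho=\sqrt v$.

Here $\cD=w^{-1}\partial\,wf\,\partial$, so $u\cA\phi=(\rho\phi)'$. Also $u\rho=w$, and $\rho\phi$ vanishes at the ends of $I$ for $\phi\in\cP_{2N}$. Integration by parts shows that the forms \eqref{lineforms} satisfy \eqref{adapted}.

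\begin{proposition}\label{line}
For the fugacity $X+Yx$, the Gaussian, Laguerre and Jacobi weights give respectively
\begin{align}
\Delta_n&=\sum_{k\le n/2}\frac{n!}{k!(n-2k)!}\Big(\frac{1-Y^2}4\Big)^kX^{n-2k},\notag\\
\Delta_n&=(Y+\tfrac12)^n(a+1)_n\;{}_2F_1\hyp{-n,\ \frac{a+1}2-X}{a+1}{\frac2{2Y+1}},\label{lag}\\
\Delta_n&=\frac{(-2)^n(a+1)_n(\frac{a+b+2}2+Y)_n}{(n+a+b+1)_n}\;
{}_3F_2\hyp{-n,\ n+a+b+1,\ \frac{a+1+X+Y}2}{a+1,\ \frac{a+b+2}2+Y}{1}.\label{jac}
\end{align}
For the Cauchy weight, $\Delta_n$ is $i^n$ times \eqref{jac} with $b=\bar a$ and $(X,Y)$ replaced by $(-iX,-Y)$.
\end{proposition}

\begin{proof}
In the Gaussian case $\kappa_j=1$, $b_j=0$ and $c_j=j/2$, so \eqref{Delta} is a rescaled Hermite recurrence. In the Laguerre case
\[
\cB_-x^k=(X-k-\tfrac{a+1}2)x^k+(Y+\tfrac12)x^{k+1}.
\]
So Lemma \ref{ell} applies with $\ell(x^k)=(\frac{a+1}2-X)_k(Y+\frac12)^{-k}$ and $p_n=(-1)^n(a+1)_n\,{}_1F_1(-n;a+1;x)$. In the Jacobi case, with $t=(1-x)/2$,
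\[
\cB_-t^k=(X+Y+2k+a+1)t^k-(2Y+2k+a+b+2)t^{k+1}.
\]
So $\ell(t^k)=(\frac{a+1+X+Y}2)_k/(\frac{a+b+2}2+Y)_k$ and $\sigma_j+\kappa_j=Y+j+\frac{a+b}2$. We apply $\ell$ to
\[
p_n=\frac{2^n(a+1)_n}{(n+a+b+1)_n}\,{}_2F_1(-n,n+a+b+1;a+1;t).
\]
Finally, in the variable $z=ix$ the Cauchy operator $\cB_+$ is $i$ times the Jacobi one with fugacity $-iX-Yz$.
\end{proof}

\begin{corollary}\label{selberg}
Let $u(x)=x^{(a+1)/2}e^{-x/2}$ on $(0,\infty)$ with $a>-1$, and let $v=u^2$. For $L+2M=2N$,
\[
Z_{L,M}=\frac{(2N)!\,4^N(a+1)_{2N}}{L!\,M!\,16^M(\frac a2+1)_M}\prod_{m=0}^{N-1}(2m)!\,\Gamma(2m+a+1).
\]
\end{corollary}

\begin{proof}
This is the coefficient of $Y^L$ in \eqref{Zgas} for the Laguerre weight with $X=0$. Here $\kappa_j=\frac12$ and $h_j=j!\,\Gamma(j+a+1)$. The quadratic transformation of ${}_2F_1(-n,\beta;2\beta;z)$ turns \eqref{lag} into
$(a+1)_nY^n\,{}_2F_1(-\frac n2,\frac{1-n}2;\frac a2+1;\frac1{4Y^2})$, from which we read off the coefficient.
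\end{proof}

\begin{corollary}
Suppose $X+Yx\ge0$ on $I$, and let $T$ be a primitive of $(X+Yx)/f$. Then
\[
2\rho(x)\varkappa(x,y)=\int_x^{\sup I}e^{T(x)-T(t)}u(t)K^-(t,y)\,dt-\int_{\inf I}^xe^{T(t)-T(x)}u(t)K^+(t,y)\,dt .
\]
\end{corollary}

\begin{proof}
The equations of Theorem \ref{kernel} read $(e^{\pm T}\rho G_\pm)'=\pm e^{\pm T}uK^\pm$. As $T$ is nondecreasing, $e^T\rho G_+$ vanishes at the left end of $I$ and $e^{-T}\rho G_-$ at the right end. Now integrate.
\end{proof}

In the same way, \eqref{BPsi} writes $\Psi^\pm_{n-1}$ as a single integral of $p_{n-1}$ and $p_n$. So the kernel involves only these two polynomials and the ratio $\Delta_{n-1}/\Delta_n$.

\subsection{Weights on a lattice}\label{lattice}
Consider a discrete family with masses $w_s$ at points $x_0<x_1<\dots<x_J$. A decreasing lattice is first reflected. We take $J$ either odd and larger than $2N$, or infinite. With $\phi_s=\phi(x_s)$, the operator of the family is
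\[
(\cD\phi)_s=r_s^+(\phi_{s+1}-\phi_s)+r_s^-(\phi_{s-1}-\phi_s),\qquad w_sr_s^+=w_{s+1}r_{s+1}^->0\quad(0\le s<J),
\]
where $r_0^-=r_J^+=0$. Define positive numbers $v_s,\rho_s,u_s$ by
\[
v_s=w_sr_s^+(x_{s+1}-x_s)=\rho_s\rho_{s+1},\qquad \rho_0=1,\qquad u_s=2w_s/\rho_s,
\]
and put $\rho_{-1}=\rho_{J+1}=0$. If $J=\infty$, assume $\sum_s(u_s+\rho_s)(1+|x_s|)^{2N}<\infty$. For the Charlier, Meixner and little $q$-Jacobi weights, for example, this follows from the ratio test, since $\rho_{s+2}/\rho_s=v_{s+1}/v_s$.

A charge $+1$ is now a monomer at a site $s$, with $\mu_1$-mass $u_s$. A charge $+2$ is a dimer $(x_s,x_{s+1})$, with $\mu_2$-mass $(x_{s+1}-x_s)v_s$. For $s\le t$, let $\varepsilon(x_s,x_t)$ be $1$ if $s$ is even and $t$ is odd, and $0$ otherwise. This is the kernel of the one-component ensembles in \cite{BS,FLSY}.

Expansion along the first row gives the well known evaluation
\begin{equation}\label{eo}
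\Pf[e_io_j]_{1\le i<j\le L}=e_1o_2e_3o_4\cdots e_{L-1}o_L .
\end{equation}
So a configuration is allowed when every monomer has an even number of empty sites to its left. Its weight is the Vandermonde product of all occupied sites, times $v_s$ for each dimer and $S(x_s)u_s$ for each monomer.

\begin{proposition}
The forms \eqref{forms} of this gas are adapted.
\end{proposition}

\begin{proof}
From the definition of $\cA$ we have $2w_s(\cA\phi)_s=v_s\phi_{s+1}-v_{s-1}\phi_{s-1}$. This gives the first identity in \eqref{adapted}. It also gives $u_s(\cA\phi)_s=\rho_{s+1}\phi_{s+1}-\rho_{s-1}\phi_{s-1}$. Now
\[
2\la\cA\phi,\chi\ra_1=\sum_{t\text{ odd}}u_t\chi_t\sum_{s<t,\ s\text{ even}}u_s(\cA\phi)_s
-\sum_{s\text{ even}}u_s\chi_s\sum_{t>s,\ t\text{ odd}}u_t(\cA\phi)_t .
\]
The inner sums telescope to $\rho_t\phi_t$ and $-\rho_s\phi_s$. For the second we use that $J$ is odd or infinite. The total is $2(\phi,\chi)$.
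\end{proof}

For the Charlier, Meixner and Krawtchouk weights, $\kappa_j$ is constant while $b_j$ and $c_j/j$ are of degree at most one in $j$. With fugacity $X+Yx$, the recurrence \eqref{Delta} is then again of Meixner type.

On a finite lattice a larger class of fugacity operators describes a gas. Take
\begin{equation}\label{heun}
\cS=X+Yx+X'\cD+Y'(x\cD+\cD x).
\end{equation}
This has the form \eqref{S}, with $\sigma_j=Y-Y'(\lambda_{j-1}+\lambda_j)$ and $\tau_j=X+Yb_j-(X'+2Y'b_j)\lambda_j$. The operators $\cB_\pm$ are then algebraic Heun operators in the sense of \cite{GVZ}. In the site basis $\cS$ is a tridiagonal matrix $(\cS_{st})$. Put $\nu_s=\cS_{s,s+1}/\cA_{s,s+1}$, and $\nu_{-1}=\nu_J=0$.

\begin{proposition}\label{heungas}
For \eqref{heun}, $\la\cdot,\cdot\ra_\cS$ is the skew inner product, and \eqref{Zgas} the partition function, of the following gas. A configuration is weighted by the Vandermonde product of its occupied sites, and by $(1-\nu_s^2)v_s$ for each dimer $(s,s+1)$. A monomer at $s$ has weight $\cS_{ss}u_s$ if the number of empty sites to its left is even, and $(\nu_{s-1}+\nu_s)\rho_s$ if that number is odd.
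\end{proposition}

\begin{proof}
Put $m(s',s)=u_{s'}\cS_{s's}$. Since $w_s\cS_{st}$ is symmetric, $m(s-1,s)=\nu_{s-1}\rho_s$ and $m(s+1,s)=\nu_s\rho_s$. We have $2\la\cS\phi,\cS\psi\ra_1=\sum_{s,t}\tilde\varepsilon(s,t)\phi_s\psi_t$, where
\[
\tilde\varepsilon(s,t)=\sum_{s',t'}m(s',s)\,\varepsilon(x_{s'},x_{t'})\,m(t',t).
\]
Let $s<t$. Every term has $s'\le t'$, except the term $(s',t')=(s+1,s)$ when $t=s+1$. In that term $\varepsilon$ equals $\mathbf 1_{s'\text{ even}}\mathbf 1_{t'\text{ odd}}-1$. Hence
\[
\tilde\varepsilon(s,t)=e(s)o(t)-\nu_s^2v_s\delta_{t,s+1},\qquad
e(s)=\sum_{s'\text{ even}}m(s',s),\quad o(s)=\sum_{s'\text{ odd}}m(s',s).
\]
The second term changes the dimer weight to $(1-\nu_s^2)v_s$. By \eqref{eo}, the first gives the $i$th monomer from the left the weight $e(s)$ for odd $i$ and $o(s)$ for even $i$. The number of empty sites to its left has the parity of $s-i+1$. Now apply Proposition \ref{pf}.
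\end{proof}

\subsection{Little $q$-Jacobi case}
From now on $0<q<1$. Let $0<a,b<1$, $x_s=-q^s$ and $w_s=a^{2s}(b^2;q)_s/(q;q)_s$. In the variable $t=-x$, and with a suitable normalisation of $\cD$,
\[
\cA\phi(t)=a(1-b^2t)\phi(qt)-a^{-1}(1-t)\phi(t/q).
\]

\begin{proposition}\label{lqj}
For the fugacity $X+Yx$, write $X=\xi^{-1}-\xi$ and $Y=b(\zeta^{-1}-\zeta)$. Then
\[
\Delta_n=\frac{(a^2,ab\zeta,-ab/\zeta;q)_n}{(-a)^n(a^2b^2q^{n-1};q)_n}\;
{}_4\phi_3\hyp{q^{-n},\ a^2b^2q^{n-1},\ a\xi,\ -a/\xi}{a^2,\ ab\zeta,\ -ab/\zeta}{q;q}.
\]
This is an Askey--Wilson polynomial in $\cos\theta=iX/2$ with parameters $(ia,-ia,-ib\zeta,ib/\zeta)$.
\end{proposition}

\begin{proof}
We compute
\[
aq^k\,\cB_-t^k=(1-a\xi q^k)(1+aq^k/\xi)\,t^k-(1-ab\zeta q^k)(1+abq^k/\zeta)\,t^{k+1}.
\]
So Lemma \ref{ell} applies with $\ell(t^k)=(a\xi,-a/\xi;q)_k/(ab\zeta,-ab/\zeta;q)_k$. It remains to apply $\ell$ to
\[
p_n=\frac{q^{n(n-1)/2}(a^2;q)_n}{(a^2b^2q^{n-1};q)_n}\,{}_2\phi_1(q^{-n},a^2b^2q^{n-1};a^2;q,qt).\qedhere
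\]
\end{proof}

In the monomial basis, $\Delta_n$ is proportional to the determinant of a symmetric plus a skew symmetric moment matrix. Closely related determinants were evaluated by Mehta and Wang \cite{MW} for Laguerre moments. For little $q$-Jacobi moments they are known to give Askey--Wilson polynomials; see \cite{GITZ} and the references there.

\subsection{Askey--Wilson case}\label{aw}
Write $x=z+z^{-1}$, and regard polynomials in $x$ as functions of $z$. For $\mathbf a=(a,b,c,d)\in(-1,1)^4$ put
\[
w(z;\mathbf a|q)=\frac{(z^2,z^{-2};q)_\infty}{\prod_i(a_iz,a_i/z;q)_\infty},\qquad
\Pi(z)=\prod_i(1-a_iz),\qquad E(z)=\frac{\Pi(z)}{(1-z^2)(1-qz^2)}.
\]
The inner product is $(\phi,\psi)=\int_0^\pi\phi\psi\,w(z;\mathbf a|q)\,d\theta$, where $z=e^{i\theta}$. We normalise
\[
\cD\phi=-\frac{2q}{1-q}\Big(E(z)\big(\phi(qz)-\phi(z)\big)+E(1/z)\big(\phi(z/q)-\phi(z)\big)\Big).
\]
Then, as in \cite{K},
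\begin{equation}\label{AAW}
\cA\phi=\frac{z^{-2}\Pi(z)\phi(qz)-z^2\Pi(1/z)\phi(z/q)}{z-z^{-1}},\qquad\kappa_j=q^{1-j}-abcd\,q^{j-1}.
\end{equation}

The charges $+1$ lie in $[-2,2]$. A charge $+2$ is a complex conjugate pair $y^\pm=x(q^{\pm1/2}e^{i\theta})$. For $0<\theta<\pi$ take
\[
d\mu_1=C\,w(z;\mathbf a|q^2)\,d\theta,\qquad d\mu_2=2(1-q)\,w(z;q^{1/2}\mathbf a|q)\,d\theta,
\]
\[
\varepsilon(z,z')=\frac{\eta(z')-\eta(z)}{\eta(z')+\eta(z)},\qquad
\eta(z)=\frac{(-q^{1/2}z,-q^{1/2}/z;q)_\infty}{(q^{1/2}z,q^{1/2}/z;q)_\infty}.
\]
On $[-2,2]$ the function $\eta$ is positive and increasing in $x$. By Schur's identity, $\Pf[\varepsilon(t_i,t_j)]=\prod_{i<j}\varepsilon(t_i,t_j)$. So the Boltzmann factor \eqref{boltz} is nonnegative. Pfaffians of this kind for one-component integrals appear in the work of Rains \cite{R}.

\begin{proposition}
There is a constant $C>0$ for which the forms \eqref{forms} of this gas are adapted.
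\end{proposition}

\begin{proof}
The two terms of \eqref{AAW} are exchanged by $z\mapsto1/z$. With $\zeta=q^{1/2}z$ we have
\[
w(z;\mathbf a|q)\frac{z^{-2}\Pi(z)}{z-z^{-1}}=-q^{1/2}\frac{w(\zeta;q^{1/2}\mathbf a|q)}{\zeta-\zeta^{-1}},
\]
and this is holomorphic for $q^{1/2}\le|\zeta|\le1$. Moving the contour to $\zeta=e^{i\theta}$ gives
\[
(\phi,\cA\psi)=-q^{1/2}\int_{-\pi}^\pi\frac{\phi(y^-)\psi(y^+)}{\zeta-\zeta^{-1}}\,w(\zeta;q^{1/2}\mathbf a|q)\,d\theta .
\]
Since $y^+-y^-=(q^{1/2}-q^{-1/2})(\zeta-\zeta^{-1})$, this equals $\la\phi,\psi\ra_4$.

For the second identity put $\tilde w=w(\cdot\,;\mathbf a|q^2)$ and
\[
\Theta(z)=(z,q^2/z;q^2)_\infty,\qquad g(z)=\frac{\Theta(z^2)}z,\qquad
\rho(z)=\frac{g(z)}{\prod_i(qa_iz,qa_i/z;q^2)_\infty}.
\]
We have $g(1/z)=-g(z)$ and $g(q^{\pm1}z)=-q^{-1}z^{\mp2}g(z)$. Therefore
\[
\tilde w\,\cA\phi=q\big((\rho\phi)(z/q)-(\rho\phi)(qz)\big);
\]
an equivalent form of $\cA$ is given in \cite{K}. Also $\eta(q^{\pm1}z)=-\eta(z)$. So for $|z'|=1$, $z'\neq\pm1$,
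\[
\int_0^\pi\varepsilon(z,z')\,\tilde w\,\cA\phi\,d\theta
=\frac q{2i}\Big(\oint_{|z|=1/q}-\oint_{|z|=q}\Big)\frac{\eta(z')+\eta(z)}{\eta(z')-\eta(z)}\,\rho(z)\phi(z)\frac{dz}z .
\]
The function $\rho$ is holomorphic on the annulus between the two circles. This annulus is a fundamental domain for $z\mapsto q^2z$, and $\eta$ has two simple poles in it. So $\eta(z)=\eta(z')$ has just the two simple solutions $z=z'^{\pm1}$ there. Their residues are equal, because $\rho$ and $z\partial_z\log\eta$ are both odd under $z\mapsto1/z$. The integral is therefore the value at $z'$ of $-4\pi q\,\rho\phi/(z\partial_z\log\eta)$.

The functions $z\partial_z\log\eta$ and $g(z)/\Theta(qz^2)$ are both invariant under $z\mapsto qz$, and both have simple poles exactly at $\pm q^{1/2+\mathbb Z}$. The second has simple zeros exactly at $\pm q^{\mathbb Z}$, where the first also vanishes. Their quotient is thus holomorphic and periodic, hence constant. It follows that the integral is a constant multiple of
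\[
\frac{\Theta(qz'^2)\,\phi(z')}{\prod_i(qa_iz',qa_i/z';q^2)_\infty}=\frac{w(z';\mathbf a|q)}{\tilde w(z')}\,\phi(z').
\]
So $\la\cA\phi,\chi\ra_1=C^2C_0(\phi,\chi)$ for a constant $C_0$. Taking $\phi=\chi=1$ gives $C^2C_0h_0=\kappa_1\la1,x\ra_1$. This is positive, since $\varepsilon(t,t')(t'-t)>0$ for $t\ne t'$. Choose $C=C_0^{-1/2}$.
\end{proof}

At constant fugacity, the recurrence \eqref{Prec} has coefficients
\begin{equation}\label{betaAW}
\kappa_j^2c_j=q^{2-2j}\,\frac{(1-q^j)(1-abcd\,q^{j-2})\prod_{k<l}(1-a_ka_lq^{j-1})}{(1-abcd\,q^{2j-3})(1-abcd\,q^{2j-1})}.
\end{equation}

\begin{proposition}\label{no}
Let $abcd\ne0$ and $\cS=X$. Then neither the polynomials $P_j$ in $X$, nor the polynomials $P_{2j}$ in $X^2$, are an affine image of a family in the Askey scheme, or in the $q$-Askey scheme with any base $p>0$.
\end{proposition}

\begin{proof}
In the monic recurrences of these two sequences, the last coefficient is $\kappa_j^2c_j$ or $\kappa_{2j-1}^2c_{2j-1}\kappa_{2j}^2c_{2j}$. By \eqref{betaAW} it has the form $F_0(q^j)$, where $F_0$ is rational with poles at both $0$ and $\infty$. An affine change of variable multiplies it by a constant.

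We compare with the normalised recurrences listed in \cite[Chapters 9 and 14]{KLS}. In the Askey scheme the last coefficient is rational in $j$, so it cannot grow exponentially. In the $q$-Askey scheme with base $p$ it is $F_1(p^j)$, where $F_1$ is rational and is finite at $0$ or at $\infty$. Suppose $F_0(q^j)=C_1F_1(p^j)$ for all large integers $j$. Clearing denominators gives a finite sum of real exponentials in $j$ that vanishes at these integers, and hence identically. The relation then holds for real $j$. Letting $j\to\pm\infty$ gives a contradiction.
\end{proof}

\subsection{$q$-Racah case}
Keep the operators of Section \ref{aw}, but now take $z_s=aq^s$ for $0\le s\le J$, with
\[
ad=q^{-J},\qquad 0<a<q^{1/2},\qquad a<b<1,\qquad c<aq^J .
\]
The rates $r_s^\pm=-\frac{2q}{1-q}E(z_s^{\pm1})$ are then as in Section \ref{lattice}, and $w_s$ is the $q$-Racah weight. For a Laurent polynomial $U$, the operator
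\[
\nabla_U\phi(z)=\frac{U(z)\phi(q^{1/2}z)-U(1/z)\phi(q^{-1/2}z)}{z^{-1}-z}
\]
preserves polynomials in $x$. Take two further parameters $e,e'$ with $\gamma:=\frac12(1-ee'/q)\neq0$, and put
\[
U_1=z^{-2}(1-az)(1-bz)(1-ez)(1-e'z),\qquad U_2=z^{-1}(1-q^{-1/2}cz)(1-q^{-1/2}dz).
\]

\begin{proposition}\label{qracah}
The operator $\cS=\cA+\gamma^{-1}\nabla_{U_1}\nabla_{U_2}$ has the form \eqref{heun}, and
\[
\Delta_n=\frac{(ab,ac,ad,cd/q,abee';q)_n}{(-\gamma a)^nq^{n(n-1)/2}(abcd\,q^{n-1};q)_n}\;
{}_4\phi_3\hyp{q^{-n},\ abcd\,q^{n-1},\ ae,\ ae'}{ac,\ ad,\ abee'}{q;q}.
\]
With $r=\sqrt{ee'}$, the series is an Askey--Wilson polynomial in $\cos\theta=(e+e')/2r$ with parameters $(ar,br,c/r,d/r)$. All the weights in Proposition \ref{heungas} are positive on a nonempty open set of real $(a,b,c,e,e')$.
\end{proposition}

\begin{proof}
The coefficient of $\phi(qz)$ is $E(z)(1-ez)(1-e'z)/z$ in $\nabla_{U_1}\nabla_{U_2}\phi$, and $-E(z)(z^{-1}-qz)$ in $\cA\phi$. In $\cS\phi$ it is therefore
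\[
\gamma^{-1}E(z)\big((1-\gamma)(z^{-1}+qz)-e-e'\big).
\]
Now $z^{-1}+qz$ is a constant multiple of $x(z)+x(qz)$. So this coefficient agrees with that of $X'\cD+Y'(x\cD+\cD x)$ for suitable $X',Y'$. The coefficients of $\phi(z/q)$ then agree by the symmetry $z\mapsto1/z$. The difference of the two operators is thus a multiplication operator. It sends $1$ to a polynomial of degree at most one, which proves \eqref{heun}.

Let $\phi_k=(az,a/z;q)_k$. Then $\nabla_{U_1}(q^{1/2}az,q^{1/2}a/z;q)_k$ is $\phi_k$ times a polynomial of degree one in $x$. We determine that polynomial from its leading coefficient and its value at $z=aq^k$, and find
\[
aq^k\,\nabla_{U_1}(q^{1/2}az,q^{1/2}a/z;q)_k=(1-abq^k)(1-aeq^k)(1-ae'q^k)\phi_k-(1-abee'q^k)\phi_{k+1}.
\]
So the functional $\ell(\phi_k)=(ab,ae,ae';q)_k/(abee';q)_k$ vanishes on the image of $\cB_-=\gamma^{-1}\nabla_{U_1}\nabla_{U_2}$. The coefficient of $x^{k+1}$ in $\cB_-x^k$ is $\gamma^{-1}q^{-k}(1-cdq^{k-1})(1-abee'q^k)$. The formula for $\Delta_n$ follows from Lemma \ref{ell} and
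\[
p_n=\frac{(ab,ac,ad;q)_n}{a^n(abcd\,q^{n-1};q)_n}\sum_{k=0}^n\frac{(q^{-n},abcd\,q^{n-1};q)_k}{(q,ab,ac,ad;q)_k}\,q^k\phi_k .
\]
(The number $\ell(p_n)$ is one of the connection coefficients of Askey and Wilson \cite{AW}.)

For positivity take $c=0$ and $ee'=-q$, so that $\gamma=1$ and $\nu_s=(e+e')/(z_s^{-1}-qz_s)$. At $e+e'=0$, the operator $\cS$ is multiplication by
$\cS1=(1-ab)(d-qa)+abq(x-x_0)$, which is positive on the lattice. For small $e+e'>0$ we thus have $\cS_{ss}>0$ for all $s$, and $0<\nu_s<1$ for $0\le s<J$. These finitely many strict inequalities persist in a neighbourhood.
\end{proof}

\section{General weights on the line}\label{sec4}

\subsection{A characterisation of the classical weights}
The expansion \eqref{FLexp} is a skew analogue of the one that coherent pairs of measures give for Sobolev orthogonal polynomials \cite{IKNS}. Coherent pairs were classified by Meijer \cite{M}. The next theorem is the corresponding classification here.

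\begin{theorem}\label{converse}
Let $u,v\ge0$ be measurable functions on $\mathbb R$, neither zero almost everywhere, with $\int e^{\delta|x|}(u+v)\,dx<\infty$ for some $\delta>0$. Suppose that for one $X>0$, skew orthogonal polynomials $Q_j$ of $X^2\la\cdot,\cdot\ra_1+\la\cdot,\cdot\ra_4$ and $R_j$ of $\la\cdot,\cdot\ra_1$ satisfy \eqref{FLexp} for all $m$, with some nonzero constants $\alpha_k,\xi_k$. Then, up to constant factors and an affine change of variable, \eqref{classical} holds almost everywhere with $w$ a Gaussian, Laguerre or Jacobi weight.
\end{theorem}

\begin{proof}
\emph{Step 1: an operator relating the two forms.} By \eqref{FLexp}, $R_j$ is a combination of $Q_j$ and $Q_{j-2}$. So in the mixed form $R_j$ and $R_k$ pair to zero, unless $\{j,k\}=\{2l,2m+1\}$ with $|l-m|\le1$. This is also true of $\la\cdot,\cdot\ra_1$, and hence of $\la\cdot,\cdot\ra_4$. The norms $\la R_{2m},R_{2m+1}\ra_1$ are nonzero, being ratios of positive Pfaffians. We can therefore choose $\cL R_j$ in the span of $R_{j-2},R_j,R_{j+2}$ so that, after extending $\cL$ linearly,
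\[
\la\phi,\psi\ra_4=-\la\cL\phi,\psi\ra_1,\qquad\deg\cL\phi\le\deg\phi+2
\]
for all polynomials $\phi,\psi$.

Put $E_\phi(y)=\frac12\int\sgn(y-x)u(x)\cL\phi(x)\,dx$. This function is absolutely continuous, with $E_\phi'=u\cL\phi$ and $E_\phi(+\infty)=-E_\phi(-\infty)$. All moments of the distribution $v\phi'+\frac12v'\phi-uE_\phi$ vanish. Its Fourier transform is analytic in a strip, so
\begin{equation}\label{dist}
v\phi'+\tfrac12v'\phi=uE_\phi .
\end{equation}

\emph{Step 2: a Pearson equation.} Taking $\phi=1$ shows that $v$ may be taken absolutely continuous on $\mathbb R$, with $v'=2uE_1$. Taking $\phi=x$ gives $v=uG$, where $G=E_x-xE_1$. So \eqref{dist} says that $E_\phi=G\phi'+E_1\phi$ almost everywhere on $\{u>0\}$. Absolutely continuous functions that agree on a set have the same derivative almost everywhere on it. Hence, almost everywhere on $\{u>0\}$,
\[
\cL\phi=\frac Gu\,\phi''+\frac{G'+E_1}u\,\phi'+\frac{E_1'}u\,\phi .
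\]
The choices $\phi=1,x,x^2$ show that the three coefficients agree there with polynomials, of degrees at most $4$, $3$ and $2$ in the order written. Call the first one $F$.

Then $v=Fu^2$ almost everywhere. So $F\not\equiv0$, and $\{u>0\}$ agrees up to a null set with the open set $\Omega=\{v>0\}$. On $\Omega$ we have $F\ge0$. Away from the zeros of $F$ we may take $u=\sqrt{v/F}$ and $G=Fu$ there. It follows that $E_1=\frac12F'u+Fu'$ and $G'=E_1+\frac12F'u$. The second coefficient now shows that $P=E_1/u$ is a polynomial of degree at most $3$. The third equals $P'+P(P-\frac12F')/F$. To summarise,
\begin{equation}\label{pearson}
\frac{v'}v=\frac{2P}F,\qquad\frac{u'}u=\frac{P-\frac12F'}F,\qquad
\frac{P(P-\frac12F')}F\ \text{ is a polynomial of degree}\le2 .
\end{equation}
By continuity $E_\phi=G\phi'+E_1\phi$ on $\overline\Omega$. Also $E_\phi=u(F\phi'+P\phi)$ is integrable on $\Omega$.

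\emph{Step 3: the endpoints.} Let $e$ be a finite endpoint of a component of $\Omega$. Since $v(e)=0$, the function $P/F$ has a pole at $e$. In particular $\Omega$ has finitely many components. We claim that $e$ is a multiple zero of $F$.

Suppose it is simple. Then $P(e)\ne0$, so $P(e)=\frac12F'(e)$ by \eqref{pearson}. Thus $u$ has a finite nonzero limit at $e$, and $E_\phi(e)=C\phi(e)$ with $C\neq0$. As $F$ changes sign at $e$, the point $e$ borders an interval outside $\overline\Omega$, on which $E_\phi$ is constant. There are two possibilities.
\begin{itemize}
\item The interval is bounded, with other end $e'$. Then $E_\phi(e)=E_\phi(e')$.
\item The interval is unbounded. We use $E_\phi(+\infty)=-E_\phi(-\infty)$. If $\Omega$ has a finite opposite extreme point $e'$, then $E_\phi(e)=-E_\phi(e')$. If not, then $E_\phi(e)=0$, because $E_\phi$ is integrable on $\Omega$.
\end{itemize}
But $E_\phi(e')$ depends only on $\phi(e')$ and $\phi'(e')$. So none of these relations can hold for all $\phi$, and the claim follows. By \eqref{pearson} we then also have $P(e)=0$.

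\emph{Step 4: the three cases.} If $\Omega$ is bounded, $F$ has two distinct multiple zeros. Since $\deg F\le4$, the set $\Omega$ is an interval, and $F$ is a multiple of $f^2$, where $f$ is the quadratic vanishing at its ends. Moreover $f$ divides $P$.

If $\Omega$ is unbounded, the exponential moment of $v$ forces $\deg P\ge\deg F$. Then \eqref{pearson} gives $\deg F\le\deg P\le1+\frac12\deg F$. If $\deg P=\deg F$, the function $2P/F$ has the same nonzero limit at $\pm\infty$, so $\Omega$ is unbounded in one direction only. It has a finite endpoint $e$, so $F$ is a multiple of $(x-e)^2$ and $\Omega$ is a half line. We put $f=|x-e|$. Otherwise $\deg F=0$, $\deg P=1$ and $\Omega=\mathbb R$, and we put $f=1$.

In each case $fv'/v$ is a polynomial of degree at most one on $\Omega$. Integrating shows that $w=v/f$ is a Jacobi, Laguerre or Gaussian weight respectively, and $u=\sqrt{v/F}$ is a multiple of $\sqrt{w/f}$.
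\end{proof}

\subsection{Zeros of the partition function}
For classical weights the partition functions are orthogonal polynomials in $iX$, so their zeros are imaginary and interlace. This conclusion needs no assumption on the form of the weights. We use the following theorem of Purbhoo \cite[Theorem 1.1]{P}.

\smallskip
\emph{Let $W$ be a real $r\times k$ matrix of rank $k$ whose maximal minors $W_I$ are all nonnegative. Then $\sum_{|I|=k}W_I\prod_{i\in I}z_i\neq0$ whenever every $z_i$ lies in the open upper half plane.}
\smallskip

By homogeneity, the same holds for the half plane $\mathbb H=\{\Re z>0\}$. We add the charges $+2$ by a device from the theory of monomer--dimer systems and ferromagnets \cite{HL,LS}.

\begin{theorem}\label{leeyang}
Let $\mu_1,\mu_2$ be positive measures on $\mathbb R$ with finite moments, and let $\mu_1$ have infinite support. For every $n\ge0$, of either parity,
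\[
Z_{n+1}(X)+\zeta Z_n(X)\ne0\qquad(X,\zeta\in\mathbb H).
\]
All zeros of $Z_n$ are purely imaginary, and they weakly interlace those of $Z_{n+1}$.
\end{theorem}

\begin{proof}
Call a polynomial stable if it has no zero when all its variables lie in $\mathbb H$. For points $t_1<\dots<t_r$ with $r>n$, put
\[
F_k=\sum_{|I|=k}\ \prod_{i<j\text{ in }I}(t_j-t_i)\prod_{i\in I}z_i .
\]
Apply Purbhoo's theorem to the matrix with rows $(1,t_i,\dots,t_i^n)$ and a final row $(0,\dots,0,1)$. It shows that $F_{n+1}+\zeta F_n$ is stable.

Let $g$ be stable and of degree at most one in each variable, and suppose $\partial_ig\not\equiv0$. Then $\partial_ig=\lim_{z_i\to+\infty}g/z_i$ is stable, by Hurwitz's theorem. Also $\partial_ig/g=1/(z_i-z^*)$, where the root $z^*$ depends on the other variables and has $\Re z^*\le0$. So $\partial_ig/g\in\mathbb H$. Consequently $\partial_i\partial_jg/g$ is either zero or a product of two numbers in $\mathbb H$, and is never a negative real number. Hence $(1+C\partial_i\partial_j)g$ is stable for every $C\ge0$.

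First let $\mu_1,\mu_2$ have finite and disjoint supports. Take as the points $t_i$ the atoms of $\mu_1$, together with $y$ and $y+\delta$ for each atom $y$ of $\mu_2$. Apply
\[
\prod_y\Big(1+\frac{\mu_2(\{y\})}\delta\,\frac{\partial^2}{\partial z_y\,\partial z_{y+\delta}}\Big)
\]
to $F_{n+1}+\zeta F_n$. Set $z_t=X\mu_1(\{t\})$ at the atoms of $\mu_1$, let the other $z_i$ tend to $0$, and then let $\delta\to0^+$. The limit is $Z_{n+1}(X)+\zeta Z_n(X)$.

For general measures, truncate and discretise. The integrands in \eqref{ZLM} are continuous and of polynomial growth, so the coefficients $Z_{L,M}$ converge. By Hurwitz's theorem, $Z_{n+1}+\zeta Z_n$ is stable or identically zero. It is not zero, since $Z_{n,0}>0$.

Letting $\zeta\to+\infty$ shows that $Z_n$ has no zero in $\mathbb H$. Since $Z_n(-X)=(-1)^nZ_n(X)$, all its zeros are imaginary. Stability also gives $\Re(Z_{n+1}/Z_n)\ge0$ on $\mathbb H$. Thus the real rational function $iZ_{n+1}(-it)/Z_n(-it)$ has nonnegative imaginary part in the upper half plane. The zeros and poles of such a function are simple and alternate on the real line. Restoring any common zeros gives weak interlacing.
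\end{proof}

\begin{corollary}
Under the same hypotheses, and for any $X>0$, the number $M$ of charges $+2$ is distributed as a sum of $\lfloor n/2\rfloor$ independent Bernoulli variables. It is therefore asymptotically normal along any sequence of weights and fugacities for which its variance diverges.
\end{corollary}

\begin{proof}
Write $Z_n(X)=CX^{n-2\lfloor n/2\rfloor}\prod_j(X^2+s_j^2)$ with $s_j$ real. Then $\mathbb E\,z^M=\prod_j(X^2+zs_j^2)/(X^2+s_j^2)$. Now apply Lindeberg's theorem.
\end{proof}

For the Gaussian weight, central limit theorems for the species numbers were proved in \cite{RSX,DHR}.

\section{Concluding remarks}
Table \ref{tab} lists the evaluations of $\Delta_n$, which gives both the partition function and the coefficients of the skew orthogonal polynomials.

\begin{table}[htbp]
\caption{The coefficients $\Delta_n$}\label{tab}
\begin{tabular}{lll}\hline\hline
Weight & Fugacity & $\Delta_n$\\ \hline
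Gaussian & $X+Yx$ & Hermite\\
Laguerre & $X+Yx$ & Meixner--Pollaczek (${}_2F_1$)\\
Jacobi, Cauchy & $X+Yx$ & continuous Hahn (${}_3F_2$)\\
little $q$-Jacobi & $X+Yx$ & Askey--Wilson (${}_4\phi_3$)\\
$q$-Racah & as in Proposition \ref{qracah} & Askey--Wilson (${}_4\phi_3$)\\
Askey--Wilson, $abcd\neq0$ & $X$ & orthogonal, outside the scheme\\ \hline\hline
\end{tabular}
\end{table}

Some questions are not settled here.
\begin{enumerate}
\item Theorems \ref{main} and \ref{kernel} apply to the adapted forms of every family, but we have written these forms as gases only in the cases of Section \ref{sec3}. We have not done so for limiting cases such as the Wilson, continuous Hahn and big $q$-Jacobi weights, or for finite lattices with an odd number of sites.
\item Theorem \ref{converse} assumes exponential tails, so it does not address the Cauchy weight. We do not have its analogue on a lattice.
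\item Is the interlacing in Theorem \ref{leeyang} strict whenever $\mu_1$ and $\mu_2$ both have infinite support?
\end{enumerate}

\end{document}
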